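\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}

\title{Newton polytopes and monomials of half the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hauenstein and Sottile gave two numerical algorithms that find the vertex of the Newton polytope of a hypersurface exposed by a general direction, one from values of its polynomial and one from witness sets.
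We determine the cost of this problem in both settings, up to polynomial factors.
For a hypersurface of degree $d$ in $\bP^n$ and an arbitrary direction with unknown gap $g$, about $\min\{1+1/g,\binom{n+\lfloor d/2\rfloor}{n}\}$ evaluations or witness sets of polynomial precision suffice, and in the worst case every algorithm needs about this many bits.
The hardest directions thus cost the number of monomials of half the degree, where the earlier guarantee was the number of all monomials.
We also give an explicit stopping time and the exact rate of convergence for the paths of the original witness set algorithm.
\end{abstract}

\maketitle

\section*{Introduction}

The Newton polytope of a form $F$ of degree $d$ in $x_0,\dotsc,x_n$ may be within reach when $F$ itself is not.
Often one can only evaluate $F$, or only intersect its hypersurface with lines, as happens for the image of a map.
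The polytope is then assembled, as in~\cite{EFKP}, from answers to the \emph{vertex problem}: given a direction $w$, find a vertex at which $\alpha\mapsto w\cdot\alpha$ is maximal.

Hauenstein and Sottile~\cite{HS} solve this problem for general $w$ by letting $t$ grow in $t^w=(t^{w_0},\dotsc,t^{w_n})$.
Normalize $w$ so that its smallest coordinate is $0$ and its largest is $1$.
Their Theorem~4 assumes bounds on the coefficients and a finite set $\sB$ containing the support, on which the values $w\cdot\alpha$ are separated by some $d_w>0$.
It reads the vertex from $F(t^w)$ once $\log t$ passes a threshold which is at least $2/d_w$.
If only the degree is known, then $\sB$ has $N=\binom{n+d}{n}$ elements and $d_w\le d/(N-1)$.
The coordinates of $t^w$ then span more than $N/d$ bits for every $w$, which is comparable to the cost of interpolating $F$.

Their Theorems~8 and~9 bound the convergence of witness points in terms of the \emph{gap} $g$ between the two largest values of $w\cdot\alpha$ on the support.
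Brysiewicz~\cite{Bry} implemented this algorithm and extended the bounds to directions that expose larger faces.
These bounds hold after an unspecified time and contain a factor exponential in $d$.
As $g$ is unknown and may be arbitrarily small, they do not tell us when to stop.
For integer directions with small entries, the isolation lemma~\cite{MVV,KS} and interpolation in $t$ solve the vertex problem in polynomial time.
For arbitrary directions we know of no earlier bound that improves on $N$ by more than a polynomial factor.

We determine the cost of the vertex problem. Set
\[
   M\ :=\ \binom{n+\lfloor d/2\rfloor}{n}
   \qquad\mbox{and}\qquad
   \kappa\ :=\ \min\Bigl\{1+\frac1g\,,\ M\Bigr\}\,.
\]
Given $d$ and bounds on the coefficients, our randomized algorithm finds a vertex of the exposed face from $\kappa$ times polynomially many evaluations or witness sets, each of polynomial precision.
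It needs no genericity of $w$ and no knowledge of $g$.
Conversely, for each $R\le M$ there is a direction in which all gaps are at least $1/R$ and every algorithm needs a total precision of $R$ bits, up to a polynomial factor.
The cost is therefore polynomial for a random direction, and is $M$, not $N$, for the worst one.
When $d$ is small compared to $n$, the number $M$ is roughly $\sqrt N$.

Several of our tools come from elsewhere.
We shorten $w$ by a theorem of Frank and Tardos~\cite{FT}, and reduce optimization to exact weights as do Nederlof, van Leeuwen, and van der Zwaan~\cite{NLZ}.
Hashing modulo a prime and subtracting the false positives is the device of Kasliwal, Polak, and Sharma~\cite{KPS} for the 3SUM problem.
Hauenstein and Regan~\cite{HR} showed how to evaluate $F$ from witness sets.
Pratt~\cite{Pratt} related black-box evaluation to Waring rank, and met the half degree in a different problem, that of summing the multilinear coefficients.
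Our lower bound combines the catalecticant idea used there with the pigeonhole argument of Siegel's lemma.

Sections~\ref{S:forms} and~\ref{S:queries} contain the preliminaries and the model of computation.
The algorithm is given for evaluations in Section~\ref{S:eval} (Theorem~\ref{T:eval}) and for witness sets in Section~\ref{S:witness} (Theorem~\ref{T:witness}), where we also sharpen the convergence theorems of~\cite{HS} (Theorem~\ref{T:paths}).
Section~\ref{S:lower} proves the matching lower bound (Theorem~\ref{T:lower}).
It also shows that no algorithm computes the Newton polytope in time polynomial in its number of vertices.

\section{Forms and Polytopes}\label{S:forms}

Fix $n,d\ge2$ and an error probability $0<\eps<1/2$.
We write $\poly$ for any quantity bounded by a universal polynomial in $n$, $d$, and $\log(1/\eps)$.

\subsection{Directions and gaps}
Let $\Delta:=\{\alpha\in\bN^{n+1}:|\alpha|=d\}$, so that $M\le N=|\Delta|\le(n+1)^d$. Let
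\[
   F\ =\ \sum_{\alpha\in\sA}c_\alpha x^\alpha\,,\qquad c_\alpha\in\bC^\times,\quad \emptyset\neq\sA\subset\Delta\,.
\]
Its Newton polytope $\sN(F)$ is the convex hull of $\sA$.
A polynomial in $n$ variables of degree at most $d$ is treated through its homogenization.
Put $\|F\|:=\max|c_\alpha|$, and for $E\subset\Delta$ let $F_E$ be the sum of the terms of $F$ with exponent in $E$.

Scaling $w$ by a positive number or adding a constant to its coordinates does not change the face $\sN(F)_w$ that it exposes, so we take $w\in[0,1]^{n+1}$.
Let $h(w)$ be the maximum of $w\cdot\alpha$ on $\sA$, and let $\sA_w$ be the set where it is attained.
The gap is
\[
   g\ :=\ \min\{h(w)-w\cdot\alpha\ :\ \alpha\in\sA\smallsetminus\sA_w\}\,,
\]
with $g=\infty$ if $\sA_w=\sA$. The isolation lemma~\cite{MVV,KS} takes the following form.

\begin{lemma}\label{L:isolate}
Let $\emptyset\ne E\subset\Delta$.
If $\xi$ is uniform in $\{1,\dotsc,J\}^{n+1}$, then $\xi\cdot\alpha$ has a unique maximizer on $E$ with probability at least $1-(n+1)d/J$.
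If $w$ is uniform in $[0,1]^{n+1}$, then $g>\delta$ with probability at least $1-2(n+1)d\delta$.
\end{lemma}

\begin{proof}
As a function of the $i$th coordinate of the direction, the maximum is convex and piecewise linear with slopes in $\{0,\dotsc,d\}$, so it has at most $d$ breakpoints.
Suppose that $\beta$ is a maximizer, that the value at $\alpha$ is within $\delta\ge0$ of the maximum, and that $\alpha_i\neq\beta_i$.
Then $\alpha$ overtakes $\beta$ when the $i$th coordinate moves suitably by any amount exceeding $\delta$.
That coordinate is therefore within $\delta$ of a breakpoint.
Sum the probabilities of this over $i$, taking $\delta=0$ for the first claim.
\end{proof}

Frank and Tardos~\cite{FT} proved the following.
Given $w\in\bQ^m$ and a positive integer $B$, one can compute in polynomial time a vector $\bar w\in\bZ^m$, with entries at most $2^{4m^3}B^{m(m+2)}$ in absolute value, such that $\bar w\cdot\gamma$ and $w\cdot\gamma$ have the same sign for all $\gamma\in\bZ^m$ with $\sum|\gamma_i|<B$.
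Such a vector also exists for real $w$, as the finitely many sign conditions have a rational solution.
Taking $m=n+1$ and $B=2d+1$ gives $\bar w\in\bN^{n+1}$ which orders $\Delta$ as $w$ does, with the same ties.
We break the ties with
\begin{equation}\label{E:u}
   u\ :=\ (d+1)^{n+1}\,\bar w\ +\ \bigl(1,\,d+1,\,\dotsc,\,(d+1)^n\bigr)\,.
\end{equation}
The last $n+1$ digits of $u\cdot\alpha$ in base $d+1$ are the coordinates of $\alpha\in\Delta$.
Hence $u\cdot\alpha$ has a unique maximizer on $\sA$.
It is a vertex of $\sN(F)_w$, and may be read from the maximum.
Fix an integer $\ell=\poly$ with $u\cdot\alpha<2^\ell$ on $\Delta$.

\subsection{Coefficients from values}
Write $\gamma\le\alpha$ for the coordinatewise order on $\bN^{n+1}$.
For $\alpha\in\Delta$, taking $\alpha_i$ finite differences in each variable $x_i$ kills every monomial of degree $d$ other than $x^\alpha$.
Thus, for any $z\in\bC^{n+1}$,
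\begin{equation}\label{E:diff}
   \alpha!\,c_\alpha\ =\ \sum_{\gamma\le\alpha}(-1)^{|\alpha-\gamma|}\binom{\alpha}{\gamma}F(z+\gamma)\,,
   \qquad\mbox{where}\qquad\sum_{\gamma\le\alpha}\binom{\alpha}{\gamma}=2^d\,.
\end{equation}
Here $c_\alpha=0$ if $\alpha\notin\sA$.
This formula uses $\mu(\alpha):=\prod_i(\alpha_i+1)$ values of $F$.
The sum of the $\mu(\alpha)$ counts the pairs of exponent vectors of total degree $d$, and $\binom{n+j}{n}$ is log-concave in $j$. Therefore
\begin{equation}\label{E:square}
   \sum_{\alpha\in\Delta}\mu(\alpha)\ =\ \sum_{j=0}^d\binom{n+j}{n}\binom{n+d-j}{n}\ \le\ (n+1)(d+1)M^2\,.
\end{equation}
This is how $M$ enters our algorithm. We also need a numerical form of the Schwartz--Zippel lemma.

\begin{lemma}\label{L:SZ}
If $a$ is uniform in $\{1,\dotsc,K\}^{n+1}$, then $|F(a)|\ge4^{-d}\|F\|$ with probability at least $1-d^2/K$.
\end{lemma}

\begin{proof}
By~\eqref{E:diff} with $z=0$, there is a nonzero $\gamma\in\bN^{n+1}$ with $|\gamma|\le d$ and $|F(\gamma)|\ge2^{-d}\|F\|$.
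The polynomial $s\mapsto F(a+s\gamma)$ has degree $d$ and leading coefficient $F(\gamma)$.
Its modulus is at least $4^{-d}\|F\|$ unless $s$ is at distance less than $1/2$ from a root, and this excludes at most $d$ integers $s$.
The first grid point $a$ on a progression with step $\gamma$ has $a_i\le\gamma_i$ for some $i$.
So the grid is covered by at most $dK^n$ such progressions, and has at most $d^2K^n$ bad points.
\end{proof}

\section{Evaluations and witness sets}\label{S:queries}

Let $L$ be a positive integer.
A point has \emph{precision} $L$ if its coordinates are Gaussian integers of modulus at most $2^L$.
Since $F$ is homogeneous, such points also stand for points with dyadic coordinates.

An \emph{evaluation query} of precision $L$ names such a point $x$ and receives $F(x)$ with error at most $2^{-L}$.
A \emph{witness query} of precision $L$ names two such points $x,y$.
It receives the roots of $F(x+sy)$, with multiplicity and each with error at most $2^{-L}$, or learns that this polynomial is zero.
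When $F$ is reduced and the line is general, these roots are a witness set for the hypersurface of $F$, and numerical continuation computes them from any other witness set~\cite{SW}.
The \emph{total precision} of a computation is the sum of the precisions of its queries.

Suppose that $\|F\|\le C$ with $C\ge 1$, that $x\in\bC^{n+1}$ has all $|x_i|\le K$ with $K\geq 1$, and that $0<\eta<1$.
Rounding $x$ to a point $x'$ with Gaussian integer multiples of $2^{-k}$ as coordinates gives
\begin{equation}\label{E:round}
   |F(x)-F(x')|\ \le\ NCd\,(K+1)^{d-1}\,2^{-k}\,.
\end{equation}
So one query at $2^kx'$, of precision $O(\log(C/\eta)+d\log(nK))$, gives $F(x)$ to within $\eta$.

\begin{remark}\label{R:model}
Precision measures the range of the coordinates as well as their accuracy.
This suits a black box in which cancellation may occur.
A box that returns $F$ with small \emph{relative} error at floating point inputs with huge exponents is a stronger tool, and our lower bounds do not apply to it. \hfill\qed
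\end{remark}

\section{Vertices via evaluation}\label{S:eval}

In this section we assume that $1\le|c_\alpha|\le C$ for $\alpha\in\sA$.
Any known upper and lower bounds on the coefficients may be scaled to this form.
Put $K:=2d^2$ and $\eta:=1/(8N(8K)^d)$.
We will only need values of $F$ to within $\eta$ at points with all $|x_i|\le K$.
By~\eqref{E:round}, each costs one query of precision $O(\log C+d\log(nd))$.

Our basic step decides whether a set $E\subset\Delta$ meets $\sA$.
Choose $a$ uniformly in $\{1,\dotsc,K\}^{n+1}$, compute $F_E(a)$ with error less than $4^{-d}/2$, and answer yes if the result has modulus at least $4^{-d}/2$.
If $E$ misses $\sA$, this never answers yes.
Otherwise it does so with probability at least $1/2$, by Lemma~\ref{L:SZ} applied to $F_E$.
The task is to compute $F_E(a)$ cheaply for enough sets $E$.

Let $\varphi\colon\bZ^{n+1}\to G$ be a homomorphism to a product of finite cyclic groups.
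For a character $\chi$ of $G$, let $a_\chi$ be the point with coordinates $\chi(\varphi(e_i))a_i$, where $e_i$ is the $i$th unit vector.
Then $F(a_\chi)=\sum c_\alpha\chi(\varphi(\alpha))a^\alpha$, and so for $c\in G$,
\begin{equation}\label{E:fourier}
   F_{\Delta\cap\varphi^{-1}(c)}(a)\ =\ \frac1{|G|}\sum_\chi\overline{\chi(c)}\,F(a_\chi)\,.
\end{equation}
Being an average, this has error at most $\eta$.
One fast Fourier transform gives these values for all $c$, and repeating the basic step proves the following.

\begin{lemma}\label{L:image}
With probability at least $1-\eps$, we may compute $\varphi(\sA)$ from $O(|G|\log(|G|/\eps))$ queries.
\end{lemma}

This is too expensive for an integer weight with a large range.
For those we use a group that is too small, and then repair the result with~\eqref{E:diff}.

\begin{lemma}\label{L:exact}
Let $v\in\bN^{n+1}$ satisfy $v\cdot\alpha<2^\ell$ on $\Delta$, and let $0\le c<2^\ell$ be an integer.
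With probability at least $1-\eps$, we may decide from $M\cdot\poly$ queries whether $v\cdot\alpha=c$ for some $\alpha\in\sA$.
\end{lemma}

\begin{proof}
Let $E:=\{\alpha\in\Delta:v\cdot\alpha=c\}$, and for a prime $p$ let
\[
   E_p\ :=\ \{\alpha\in\Delta\ :\ v\cdot\alpha\equiv c\bmod p\,,\ \ v\cdot\alpha\neq c\}\,.
\]
Each $\alpha$ lies in fewer than $\ell$ of the sets $E_p$.
By Chebyshev's estimate there are $\Omega(M/\log M)$ primes in $(M,2M]$.
For a random one of them,~\eqref{E:square} shows that the expected value of $\sum_{\alpha\in E_p}\mu(\alpha)$ is $O(nd\ell M\log M)=M\cdot\poly$.
At least half of these primes give at most twice this bound, and $O(\log(1/\eps))$ trials find one with probability at least $1-\eps/2$.
This uses no queries.

For that prime,
\[
   F_E(a)\ =\ F_{E\cup E_p}(a)\ -\ \sum_{\alpha\in E_p}c_\alpha a^\alpha\,.
\]
The first term costs $p\le2M$ queries, by~\eqref{E:fourier} with $G=\bZ/p\bZ$.
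Each $c_\alpha$ in the sum costs $\mu(\alpha)$ queries, by~\eqref{E:diff} with $z=(1,\dotsc,1)$, and is obtained with error at most $2^d\eta$.
The total error is at most $\eta+N(2K)^d\eta\le4^{-d}/4$, which leaves room for rounding in the arithmetic.
Now repeat the basic step $O(\log(1/\eps))$ times.

For the running time, we must list $E_p$ without listing $E$.
A nonzero integer of absolute value less than $2^\ell$ is not divisible by all of the first $\ell$ primes $q$.
Thus $E_p$ is the union over these $q$ of the sets defined by $v\cdot\alpha\equiv c\bmod p$ and $v\cdot\alpha\not\equiv c\bmod q$.
For each $i$, tabulate the triples (degree, weight modulo $p$, weight modulo $q$) attained by monomials of degree at most $d$ in $x_i,\dotsc,x_n$.
Dynamic programming does this in time $p\cdot\poly$.
Backtracking through the table then lists each set in time $\poly$ per element.
We abandon a prime as soon as its list is too expensive, so each trial takes time $M\cdot\poly$.
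\end{proof}

\begin{theorem}\label{T:eval}
Suppose that $1\le|c_\alpha|\le C$ for all $\alpha\in\sA$.
There is a randomized algorithm which, given $n,d,C,\eps$ and any $w\in[0,1]^{n+1}$, with probability at least $1-\eps$ returns a vertex of $\sN(F)_w$ after at most
\[
   \kappa\cdot\poly\ =\ \min\Bigl\{1+\frac1g\,,\ \binom{n+\lfloor d/2\rfloor}{n}\Bigr\}\cdot\poly
\]
evaluation queries, each of precision $O(\log C+d\log(nd))$.
For rational $w$, its running time is $\kappa$ times a polynomial in $n$, $d$, $\log C$, $\log(1/\eps)$, and the size of $w$.
\end{theorem}

\begin{remark}\label{R:eval}
Whenever~\cite[Theorem~4]{HS} applies we have $g\ge d_w$, and so $\kappa\le1+1/d_w$.
Usually $\kappa$ is far smaller.
By Lemma~\ref{L:isolate}, a uniformly random $w$ has $\kappa\le1+2(n+1)d/\eps$ with probability at least $1-\eps$.

If $F$ has integer coefficients, then $C$ need not be given.
By Lemma~\ref{L:SZ}, we may take $C=4^d|F(a)|$ for one random point $a$ in a grid of side $\lceil d^2/\eps\rceil$. \hfill\qed
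\end{remark}

\begin{proof}[Proof of Theorem~$\ref{T:eval}$]
The algorithm has two phases.
It calls Lemmas~\ref{L:image} and~\ref{L:exact} at most $\poly$ times, always with $|G|\le M\cdot\poly$.
After replacing $\eps$ by $\eps/\poly$ in these calls, we may assume that they all answer correctly.

\emph{First phase.}
For $R=1,2,4,\dotsc$, as long as $R\le M$, let $v_i:=\lfloor Rw_i\rfloor$.
On $\Delta$ we have $0\le v\cdot\alpha\le dR$ and $0\le Rw\cdot\alpha-v\cdot\alpha<d$.
Let $m$ be the maximum of $v\cdot\alpha$ on $\sA$, so that $m\le Rh(w)<m+d$, and put
\[
   \sA^R\ :=\ \{\alpha\in\sA\ :\ v\cdot\alpha>m-d\}\,.
\]
Then $\sA_w\subset\sA^R$, and each $\alpha\in\sA^R$ has $R(h(w)-w\cdot\alpha)<2d$.
Hence $\sA^R=\sA_w$ once $R\ge2d/g$.

We can recognize this equality, as it holds exactly when $\bar w\cdot\alpha$ is constant on $\sA^R$.
For each of the first $\ell$ primes $q$, apply Lemma~\ref{L:image} to
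\[
   \alpha\ \longmapsto\ \bigl(v\cdot\alpha\bmod(dR+1)\,,\ \ \bar w\cdot\alpha\bmod q\bigr)\,.
\]
This gives $m$ and the residues of $\bar w\cdot\alpha$ on $\sA^R$.
As $0\le\bar w\cdot\alpha<2^\ell$, we have $\sA^R=\sA_w$ if and only if there is a single residue for every $q$.
If this fails, we pass to the next $R$.

If it holds, put $J:=2(n+1)d$ and choose $\xi$ uniformly in $\{1,\dotsc,J\}^{n+1}$.
For each $i$, apply Lemma~\ref{L:image} to
\[
   \alpha\ \longmapsto\ \bigl(v\cdot\alpha\bmod(dR+1)\,,\ \ \xi\cdot\alpha\bmod(dJ+1)\,,\ \ \alpha_i\bmod(d+1)\bigr)\,.
\]
This gives the values of $\alpha_i$ at the maximizers of $\xi\cdot\alpha$ on $\sA_w$.
If there is one value for each $i$, then the maximizer is unique.
It is a vertex of $\sN(F)_w$, and we return it.
By Lemma~\ref{L:isolate} this happens with probability at least $1/2$, so $O(\log(1/\eps))$ choices of $\xi$ suffice.

Stage $R$ uses $R\cdot\poly$ queries, and every stage that is reached has $R\le M$ and $R\le\max\{1,4d/g\}$.
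The first phase thus uses $\kappa\cdot\poly$ queries.
If it ends without an answer, then its last stage has $M/2<R<2d/g$, and so $M\le4d\kappa$.
It remains to solve the problem with $M\cdot\poly$ queries.

\emph{Second phase.}
We compute the maximum of $u\cdot\alpha$ on $\sA$, which determines a vertex of $\sN(F)_w$ by~\eqref{E:u}.
By bisection, it suffices to decide for $\ell$ integers $b\in[1,2^\ell)$ whether some $\alpha\in\sA$ has $u\cdot\alpha\ge b$.
Let $u^{(k)}$ have coordinates $\lfloor u_i/2^k\rfloor$, and let $b_k:=\lceil b/2^k\rceil$.
We claim that for $\alpha\in\Delta$,
\begin{equation}\label{E:scales}
   u\cdot\alpha\ge b\quad\Longleftrightarrow\quad
   b_k\le u^{(k)}\cdot\alpha\le b_k+d-1\ \mbox{ for some }0\le k<\ell\,.
\end{equation}
The right side gives $u\cdot\alpha\ge2^ku^{(k)}\cdot\alpha\ge b$.
Conversely, the inequality $u^{(k)}\cdot\alpha\ge b_k$ holds for $k=0$ and fails for $k\ge\ell$.
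For the largest $k$ at which it holds,
\[
   u^{(k)}\cdot\alpha\ \le\ 2u^{(k+1)}\cdot\alpha+d\ \le\ 2(b_{k+1}-1)+d\ \le\ b_k+d-1\,.
\]
This proves~\eqref{E:scales}.
Each threshold $b$ therefore takes at most $d\ell$ calls to Lemma~\ref{L:exact}, as targets $c\ge2^\ell$ may be skipped.

Apart from computing $\bar w$ and the vectors $v$, the work consists of fast Fourier transforms, a sieve for the primes, and the lists and sums in Lemma~\ref{L:exact}.
This gives the running time.
\end{proof}

\begin{example}
For fixed $d$, the numbers $N$ and $M$ grow as $n^d$ and $n^{\lfloor d/2\rfloor}$.
For $d=n$, they are $4^n$ and $(3\sqrt3/2)^n\approx2.6^n$, up to polynomial factors.
For $d$ much larger than $n^2$, their ratio is about $2^n$. \hfill\qed
\end{example}

\section{Vertices via witness sets}\label{S:witness}

Let $\sH\subset\bP^n$ be a hypersurface of degree $d$ defined by a reduced form $F$.
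Since $\sH$ determines $F$ only up to a scalar, we now assume only that
\begin{equation}\label{E:ratio}
   |c_\alpha|\ \le\ C\,|c_\beta|\qquad\mbox{for all }\alpha,\beta\in\sA\,.
\end{equation}

\begin{theorem}\label{T:witness}
Under assumption~\eqref{E:ratio}, the conclusions of Theorem~$\ref{T:eval}$ hold with witness queries of precision $O(\log C+d\log(nd/\eps))$ in place of evaluation queries.
\end{theorem}

The algorithm of~\cite{HS} instead follows the roots of $F(t^w.(sa-b))$ as $t\to\infty$, where the dot is the coordinatewise product.
We also sharpen its analysis.
Suppose that $w$ exposes a vertex $\beta$ and that $\sA\ne\{\beta\}$.
Let $a\in(\bC^\times)^{n+1}$ and $b\in\bC^{n+1}$ be such that the points $p_i:=b_i/a_i$ are distinct.
In the affine coordinates of~\cite{HS} the point $p_0$ is at infinity, so the paths that diverge there are those that tend to $p_0$ here.
Let $\sigma$ and $D$ be the least and greatest distances between two of the $p_i$, and let $\theta:=\max|a_i|/\min|a_i|$.
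Set
\[
   \rho\ :=\ \min_{\alpha\in\sA\smallsetminus\{\beta\}}\frac{2\,w\cdot(\beta-\alpha)}{\sum_j|\beta_j-\alpha_j|}\ \ge\ \frac gd
   \qquad\mbox{and}\qquad
   \rho_i\ :=\ \min_{\substack{\alpha\in\sA\\ \alpha_i<\beta_i}}\frac{w\cdot(\beta-\alpha)}{\beta_i-\alpha_i}\ \ge\ \frac g{\beta_i}\,.
\]
We define $\rho_i$ only if some $\alpha\in\sA$ has $\alpha_i<\beta_i$.
Otherwise $x_i^{\beta_i}$ divides $F$, and $\beta_i$ roots stay at $p_i$.

\begin{theorem}\label{T:paths}
Assume~\eqref{E:ratio}, and let $r(t):=2(n+1)^2\,\theta D\,(C+1)\,t^{-\rho}$.
\begin{enumerate}
\item Whenever $r(t)\le\sigma/2$, the polynomial $F(t^w.(sa-b))$ has exactly $\beta_i$ roots in the disc $|s-p_i|<r(t)$ for each $i$, and no other roots.
\item If $\rho_i$ is defined, then the greatest distance from $p_i$ to a root in its disc is $(c+o(1))\,t^{-\rho_i}$ as $t\to\infty$. The constant $c$ is positive for general $a,b$.
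\end{enumerate}
\end{theorem}

\begin{remark}
Part (1) replaces the unspecified time $t_1$ of~\cite[Theorems~8 and~9]{HS} by an explicit one, with a constant that involves neither $d$ nor $|\sA|$.
Part (2) replaces their exponent $g/\beta_i$ by the true one.
Using (1) to stop requires a lower bound for $\rho$, which Theorem~\ref{T:witness} does not need.

The lines used in Theorem~\ref{T:witness} all pass through one point $y\notin\sH$.
A general line through $y$ meets $\sH$ transversally, and the proof tolerates small perturbations of the lines.
As in~\cite{HS}, we do not analyze the cost of path tracking. \hfill\qed
\end{remark}

\begin{proof}[Proof of Theorem~$\ref{T:witness}$]
Let $K_0:=\lceil2d^2/\eps\rceil\ge K+1$, and choose $y$ uniformly in $\{1,\dotsc,K_0\}^{n+1}$.
By Lemma~\ref{L:SZ}, with probability at least $1-\eps/2$,
\[
   4^{-d}\|F\|\ \le\ |F(y)|\ \le\ NK_0^d\|F\|\,.
\]
The nonzero coefficients of $\widetilde F:=CNK_0^d\,F/F(y)$ then have moduli between $1$ and $\widetilde C:=CN(4K_0)^d$.
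We apply Theorem~\ref{T:eval} to $\widetilde F$, with $\widetilde C$ and $\eps/2$.
It asks for values of $\widetilde F$ to within $\eta$, and by~\eqref{E:round} it suffices to supply them to within $\eta/2$ at dyadic points $x'$ with all $|x'_i|\le K+1$.

A witness query at $2^kx'$ and $2^ky$ gives the roots $s_1,\dotsc,s_d$ of $F(x'+sy)$.
This polynomial has leading coefficient $F(y)$, so that, as in~\cite{HR},
\[
   \widetilde F(x')\ =\ CNK_0^d\,\prod_{j=1}^d(-s_j)\,.
\]
By Jensen's formula,
\[
   \prod_{j=1}^d\max\{1,|s_j|\}\ \le\ \max_{|s|=1}\frac{|F(x'+sy)|}{|F(y)|}\ \le\ N(8K_0)^d\,.
\]
Errors of at most $\delta\le1$ in the roots therefore change their product by at most $d\,2^dN(8K_0)^d\,\delta$.
Precision $O(\log C+d\log(nd/\eps))$ suffices for both $2^k$ and $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T:paths}$]
For (1), we show that one term dominates, as in the theory of amoebas~\cite{Pur}.
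For $x\in(\bC^\times)^{n+1}$, put $\Phi(x):=(\sum|x_j|)(\sum|x_j|^{-1})$.
If $\sum|\alpha_j-\beta_j|=2k$, then $x^{\alpha-\beta}$ is a quotient of two monomials of degree $k$.
So the sum of $|x^{\alpha-\beta}|$ over these $\alpha$ is at most $\Phi(x)^k$.
For $t\ge1$ we obtain
\[
   \sum_{\alpha\in\sA\smallsetminus\{\beta\}}\frac{|c_\alpha t^{w\cdot\alpha}x^\alpha|}{|c_\beta t^{w\cdot\beta}x^\beta|}
   \ \le\ C\sum_{k\ge1}\bigl(\Phi(x)\,t^{-\rho}\bigr)^k\,,
\]
and this is less than $1$ when $\Phi(x)<t^\rho/(C+1)$.

The hypothesis $r(t)\le\sigma/2$ forces $t>1$.
On the circle $|s-p_i|=r(t)$ it gives $r(t)\le|s-p_j|\le3D/2$ for all $j$. Hence
\[
   \Phi(sa-b)\ \le\ (n+1)^2\,\theta\,\frac{3D}{2r(t)}\ =\ \frac34\cdot\frac{t^\rho}{C+1}\,.
\]
By Rouch\'e's theorem, our polynomial has as many roots in this disc as does $(sa-b)^\beta$, namely $\beta_i$.
The discs are disjoint and $|\beta|=d$, so there are no other roots.

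For (2), substitute $s=p_i+zt^{-\rho_i}$.
By the definition of $\rho_i$, the function $w\cdot\alpha-\rho_i\alpha_i$ on $\sA$ is maximal at $\beta$.
The set $E$ of its maximizers has further elements, and they all have $\alpha_i<\beta_i$.
After division by $t^{w\cdot\beta-\rho_i\beta_i}$, our polynomial converges locally uniformly in $z$ to
\[
   \sum_{\alpha\in E}c_\alpha\,(a_iz)^{\alpha_i}\prod_{j\neq i}\bigl(a_j(p_i-p_j)\bigr)^{\alpha_j}\,,
\]
which has degree $\beta_i$.
By Hurwitz's theorem, (2) holds with $c$ the largest modulus of a root of this limit.
Some coefficient other than the leading one is a nonzero polynomial in the numbers $a_j(p_i-p_j)$, so $c>0$ for general $a,b$.
\end{proof}

\begin{example}
Let $F=x_1^d+x_0x_1^{d-1}+x_2^d$ and $w=(0,1,0)$.
Then $\beta=(0,d,0)$ and $g=\rho=\rho_1=1$.
All $d$ roots lie within $O(t^{-1})$ of $p_1$, while the bound of~\cite{HS} gives $O(t^{-1/d})$. \hfill\qed
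\end{example}

\section{Lower bounds}\label{S:lower}

We now allow any randomized algorithm, with unlimited computation and with queries of both kinds chosen adaptively.
We only limit its total precision, to a number $T\ge1$.
The bounds hold even if the answers are exact.

\begin{theorem}\label{T:lower}
For every integer $R$ with $1\le R\le M$ there is a direction $w\in\{0,\frac1R,\dotsc,1\}^{n+1}$ with the following property.
If an algorithm of total precision at most $T$ computes $h(w)$ with probability at least $3/4$ for every irreducible form of degree $d$ with coefficients in $\{0,1,\dotsc,8N\}$, then
\[
   T\ \ge\ \frac{R}{180\,d^6\log_2(n+1)}\,.
\]
\end{theorem}

\begin{remark}
In this direction every form has $g\ge1/R$, and so $\kappa\le R+1$.
The forms considered have $\log C=O(d\log n)$.
Thus Theorems~\ref{T:eval} and~\ref{T:witness} are optimal up to polynomial factors over the whole range of $\kappa$.
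The bound $M$ also persists for general directions, since a vertex exposed by a small perturbation of $w$ determines $h(w)$. \hfill\qed
\end{remark}

A witness query of precision $L$ can be answered from the exact values $F(x+sy)$ for $s=0,\dotsc,d$, and these points have precision $(d+1)L$.
We may therefore assume that all queries are exact evaluations, of total precision at most $(d+1)^2T$.
Put
\[
   B\ :=\ 5d(d+1)^2\,T\log_2(n+1)\ \le\ \tfrac{45}4\,d^3\,T\log_2(n+1)\,.
\]

Let $\gamma_1,\dotsc,\gamma_r$ be distinct exponent vectors of a common degree at most $d$.
Call an index $j$ \emph{redundant} for a set $Z$ of points if $Z$ is contained in the zero set of some polynomial
\begin{equation}\label{E:psi}
   \psi\ =\ x^{\gamma_j}+\sum_{i<j}\epsilon_ix^{\gamma_i}\,,\qquad\epsilon_i\in\{-1,0,1\}\,.
\end{equation}

\begin{lemma}\label{L:redundant}
If the points of $Z$ have total precision at most $(d+1)^2T$, then all but at most $B$ indices are redundant for $Z$.
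\end{lemma}

\begin{proof}
Let $I$ be the set of indices that are not redundant.
The $2^{|I|}$ sums of subsets of $\{x^{\gamma_j}:j\in I\}$ are distinct as functions on $Z$.
Indeed, the difference of two that agree would be, up to sign, a polynomial~\eqref{E:psi} with $j\in I$.
At a point of precision $L$, each sum is a Gaussian integer of modulus at most $r2^{dL}$, and so has at most $9r^24^{dL}$ possible values.
As $r\le(n+1)^d$ and $n,d\ge2$, this number is at most $2^{5dL\log_2(n+1)}$.
Multiplying over $Z$ gives $2^{|I|}\le2^B$.
\end{proof}

Suppose that $w_0=w_1=0$.
A \emph{ladder} of length $r$ for $w$ consists of exponent vectors $\gamma_1,\dotsc,\gamma_r$ of a common degree and $\delta_1,\dotsc,\delta_r$, all involving only $x_2,\dotsc,x_n$, such that $\beta_j:=\gamma_j+\delta_j$ lies in $\Delta$ and
\[
   w\cdot\gamma_1<\dotsb<w\cdot\gamma_r\qquad\mbox{and}\qquad w\cdot\beta_1=\dotsb=w\cdot\beta_r=:b\,.
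\]
Let $S:=\{\alpha\in\Delta:\alpha_0=\alpha_1=0,\ w\cdot\alpha<b\}$.
Then $\gamma_i+\delta_j\in S$ whenever $i<j$.
Let $\Omega$ be the set of forms
\[
   x_0x_1^{d-1}\ +\ \sum_{\alpha\in S}c_\alpha x^\alpha\,,\qquad c_\alpha\in\{1,\dotsc,8N\}\,,
\]
and let $\Omega_j:=\Omega+x^{\beta_j}$.
If $r\ge2$, then $S\ne\emptyset$ and $b>0$.
These forms are then irreducible, as they have degree one in $x_0$ with coprime coefficients.
We have $h(w)<b$ on $\Omega$ and $h(w)=b$ on each $\Omega_j$.

\begin{lemma}\label{L:ladder}
Let $r\ge2$.
If an algorithm of total precision at most $T$ decides whether $h(w)<b$ with probability at least $3/4$ for each form in $\Omega,\Omega_1,\dotsc,\Omega_r$, then $T\ge r/(45d^3\log_2(n+1))$.
\end{lemma}

\begin{proof}
Fix the random choices of the algorithm.
A form $F$ then determines a transcript $\tau(F)$ of queries and answers, and the transcript determines the output.
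For each transcript $\tau$ and each index $j$ that is redundant for its query points, choose a polynomial $\psi_{j,\tau}$ as in~\eqref{E:psi}.

Let $\Omega'_j$ consist of those $F\in\Omega$ for which the output is ``$h(w)<b$'', the index $j$ is redundant for $\tau(F)$, and no $c_\alpha$ with $\alpha\in S$ equals $1$ or $8N$.
On $\Omega'_j$ consider the map
\[
   F\ \longmapsto\ F+x^{\delta_j}\psi_{j,\tau(F)}\,.
\]
It adds $x^{\beta_j}$ and changes each coefficient on $S$ by at most one, so its image lies in $\Omega_j$.
The added polynomial vanishes at all the query points.
By induction on the queries, the image of $F$ has the same transcript as $F$.
This transcript determines what was added, so the map is injective.
The output is wrong on its image, and hence on at least $|\Omega'_j|$ forms of $\Omega_j$.

Now average over the random choices and over $j$, using $|\Omega_j|=|\Omega|$ and Lemma~\ref{L:redundant}:
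\[
   \frac14\ \ge\ \frac34\ -\ \frac Br\ -\ \frac{2|S|}{8N}\ \ge\ \frac12-\frac Br\,.
\]
Thus $B\ge r/4$, which gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T:lower}$]
Let $k:=\lfloor d/2\rfloor$, and let $\Gamma$ be the set of exponent vectors of degree $k$ in $x_2,\dotsc,x_n$. Then
\[
   \frac M{|\Gamma|}\ =\ \frac{(n+k)(n+k-1)}{n(n-1)}\ \le\ \binom{k+2}{2}\ \le\ d^2\,,
\]
so $R':=\min\{R,|\Gamma|\}$ is at least $R/d^2$.
Put $v_0=v_1=0$, and choose $v_2,\dotsc,v_n$ independently and uniformly in $\{1,\dotsc,R'\}$.
Two distinct elements of $\Gamma$ have the same $v$-weight with probability at most $1/R'$.
The expected number of ordered pairs in $\Gamma$ with equal weights is then at most $|\Gamma|+|\Gamma|^2/R'\le2|\Gamma|^2/R'$.
Fix $v$ with at most this many pairs.
By the Cauchy--Schwarz inequality, the set $X:=\{v\cdot\gamma:\gamma\in\Gamma\}$ has at least $R'/2$ elements.

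All sums of two elements of $X$ lie in $\{1,\dotsc,dR'\}$.
Some integer therefore has
\[
   r\ \ge\ \frac{|X|^2}{dR'}\ \ge\ \frac{R'}{4d}\ \ge\ \frac{R}{4d^3}
\]
representations as an ordered sum of two elements of $X$.
Write these as $v\cdot\gamma_j+v\cdot\gamma'_j$ with $\gamma_j,\gamma'_j\in\Gamma$, in increasing order of the first summand.
With $\delta_j:=\gamma'_j+(d-2k)e_2$, this is a ladder for $w:=v/R$.
If $r\ge2$, the theorem follows from Lemma~\ref{L:ladder}.
If $r=1$, it follows from $T\ge1$.
\end{proof}

The difficulty is not caused by the size of the polytope.

\begin{corollary}\label{C:output}
Let $m\ge1$, $n=m+2$, and $d=2m$.
There are two polytopes, each with at most $n^2$ vertices, such that deciding which of them is $\sN(F)$, with probability at least $3/4$ for irreducible $F$ with coefficients in $\{0,\dotsc,8N\}$, requires total precision at least $2^m/(45d^3\log_2(n+1))$.
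In particular, no algorithm using these queries computes $\sN(F)$ in time polynomial in $n$, $d$, $\log C$, and the number of vertices.
\end{corollary}

\begin{proof}
Rename $x_2,\dotsc,x_n$ as $y_1,\dotsc,y_m,z$.
Give $y_i$ the weight $(d+1)^{-i}$ and all other variables weight $0$.
Let $x^\beta:=y_1\dotsb y_mz^m$.
The $2^m$ monomials $x^\gamma=z^{m-|I|}\prod_{i\in I}y_i$, for $I\subset\{1,\dotsc,m\}$, divide $x^\beta$ and have distinct weights.
With $\delta=\beta-\gamma$ they form a ladder in which every $\beta_j$ equals $\beta$.

The weights order the exponents of $y$ lexicographically.
So $S$ is the union over $i=1,\dotsc,m$ of the sets of monomials of degree $d$ that are $y_1\dotsb y_{i-1}$ times a monomial in $y_{i+1},\dotsc,y_m,z$.
Each of these sets spans a simplex with at most $m$ vertices.
All forms in $\Omega$ thus share one Newton polytope and all forms in the $\Omega_j$ share another, each with at most $m^2+2$ vertices.
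Apply Lemma~\ref{L:ladder}.
\end{proof}

\begin{remark}
Randomness is needed to get below $N$.
Let $n\ge3$ and $w=(0,0,0,1,\dotsc,1)$, and run a deterministic algorithm on $F=x_0x_1^{d-1}+x_2^d$.
There are at least $N/(d+1)^3$ monomials of degree $d$ in $x_3,\dotsc,x_n$.
If $B$ is smaller than this, then by Lemma~\ref{L:redundant} a nonzero form $\psi$ in these variables, with coefficients $0,\pm1$, vanishes at every query point.
The irreducible forms $F$ and $F+\psi$ have the same transcript, but have $h(w)=0$ and $h(w)=d$.
So deterministic algorithms need total precision $N$, up to a polynomial factor. \hfill\qed
\end{remark}

\section{Conclusion}

Whether a hypersurface is given by evaluation or by witness sets, a vertex of its Newton polytope costs the smaller of the reciprocal gap and the number of monomials of half the degree.
The upper and lower bounds agree up to factors polynomial in $n$, $d$, and $\log C$.
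We have not optimized these factors, and make no claim about practical running times.
The lower bounds concern black boxes, and leave open the complexity of the vertex problem for an algorithm that can inspect a straight-line program for $F$.

\end{document}
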